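# Scan, then swap once: a short proof of constant-stretch correlated sampling for the hypersimplex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naor, Raju, Shetty, Srinivasan, Valieva and Wajc proved that the hypersimplex admits correlated sampling with stretch $O(\log k)$. Constant stretch has since been obtained from a spectral inequality for maximum-entropy distributions. We give a short, elementary and self-contained proof of constant stretch, and hence of the $O(\log k)$ theorem. We sample independent Bernoulli variables with the target means, conditioned on having $k$ successes. This gives the wrong marginals, but one explicit random swap corrects all of them exactly.

## 1. Introduction

For positive integers $n,k$, let

$$\Delta_{n,k}=\{x\in[0,1]^n:\|x\|_1\le k\},\qquad H_{n,k}=\{x\in[0,1]^n:\|x\|_1=k\}.$$

An *$\alpha$-stretch correlated sampling algorithm* for either polytope draws one random seed and uses it to map every point $x$ to a set $A(x)\subseteq[n]$. For all $x,y$ it must satisfy:

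* **(P1)** $|A(x)|\in\{\lfloor\|x\|_1\rfloor,\lceil\|x\|_1\rceil\}$ for every seed;
* **(P2)** $\Pr[i\in A(x)]=x_i$ for every $i$;
* **(P3)** $\mathbb E|A(x)\oplus A(y)|\le\alpha\|x-y\|_1$, where $\oplus$ is symmetric difference.

### Previous results

Chen et al. [3] introduced the problem and obtained stretch $O(\log n)$ by rounding along a binary tree.

The main theorem of Naor et al. [7] is that $\Delta_{n,k}$ admits stretch $O(\log k)$ for all $n$. Their proof hashes the input to a smaller dimension and applies the algorithm of [3]. It uses concentration bounds and random thresholds to control hashing failures, and handles those failures by recursion.

The best known bounds are $6$ for $H_{n,k}$ and $12$ for $\Delta_{n,k}$. Anari, Haqi and Ma [1] derived them for a maximum-entropy sampler, using a variance-drop argument and an electrical-flow estimate. Their result was conditional on a conjectured spectral bound for the covariance matrix. Cesari and Colomboni [2] proved the conjecture using Schur-function expansions and an inertia computation. The first version of [2] had obtained the constants $16$ and $32$ by combining the analysis of [1] with an effective-resistance theorem.

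### What is new

We give a new algorithm and a short proof of the following statement, which contains the main theorem of [7].

**Theorem.** *For all $n$ and $k$, there is a $48$-stretch correlated sampling algorithm for $\Delta_{n,k}$. For $0<k<n$, there is a $24$-stretch algorithm for $H_{n,k}$. Both use $O(nk)$ arithmetic operations per input.*

The contribution is the proof; the constants are larger than those of [1, 2].

The maximum-entropy distribution with marginals $x$ has parameters that are defined only implicitly. The spectral and electrical estimates in [1, 2] control how the sample moves when these parameters follow $x$. We use $x$ itself as the parameter vector and correct the marginals afterwards. There are two new steps:

1. A single swap makes the marginals exact (Lemma 1).
2. With explicit parameters, the stretch of the sampler is bounded directly by one-coordinate variances (Lemma 3), and the swap supplies the bound on these variances.

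The proof uses no result from [1, 2, 3, 7]. It needs no hashing, concentration, recursion or matrix inequality.

### Borrowed ideas

The conditioned Bernoulli law is Hájek's rejective, or conditional Poisson, sampling [6]. Grafström and Matei [5] coordinated such samples by a sequential scan with shared uniforms. We take from [1] the random scan order, the infinitesimal viewpoint, Lemma 2(a) with its consequence that a disagreement costs two elements, and the padding by dummy coordinates. Exponential clocks are a standard tool for $k=1$; see [4]. Our swap was suggested by Sampford's design [8], which obtains exact marginals by reweighting the conditional Poisson law by the quantity $D$ in (1). Everything we need from these sources is proved below.

## 2. The algorithm

Until Section 6, fix $0<k<n$, and write $H=H_{n,k}$ and $H^\circ=H\cap(0,1)^n$. We write $S-i$ and $S+j$ for deleting and adding an element, and $\mathbf 1_S$, $\mathbf 1_i$ for indicator vectors.

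The seed consists of the following independent variables:

* a uniformly random ordering $\sigma_1,\dots,\sigma_n$ of $[n]$;
* uniform variables $U_1,\dots,U_n,W\in(0,1)$;
* rate-one exponential variables $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n\in(0,\infty)$.

Given $x\in H$, let $B\subseteq[n]$ be an auxiliary random set containing each $i$ independently with probability $x_i$. Let $\mu_x$ be the law of $B$ conditioned on $|B|=k$. This event has positive probability, because at most $k$ coordinates of $x$ equal $1$ and at least $k$ are positive. For $i\in R\subseteq[n]$, put

$$q^x_i(R,r)=\Pr\big[\,i\in B \;\big|\; |B\cap R|=r\,\big].$$

**Scan.** Start in the state $(R,r)=([n],k)$. We call $r$ the *quota*. For $t=1,\dots,n$, accept $\sigma_t$ if $U_t<q^x_{\sigma_t}(R,r)$. Then delete $\sigma_t$ from $R$, and decrease $r$ by one if $\sigma_t$ was accepted. Let $S(x)$ be the set of accepted elements.

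By the chain rule, $S(x)$ has law $\mu_x$. Since $0<U_t<1$, the scan only makes decisions of positive conditional probability. So for every seed it is well defined and returns a set in the support of $\mu_x$.

**Swap.** Given a $k$-set $S$, let

$$I=\arg\min_{i\in S}\frac{\xi_i}{1-x_i},\qquad J=\arg\min_{j\notin S-I}\frac{\eta_j}{x_j},\qquad T_x(S)=\begin{cases}S-I+J&\text{if }W<x_I,\\ S&\text{otherwise.}\end{cases}$$

Division by zero gives $+\infty$, and ties go to the smallest index. Note that $J=I$ is allowed.

**Output** $A(x)=T_x(S(x))$.

In words, the swap picks a member $I$ with probability proportional to $1-x_I$. With probability $x_I$, it removes $I$ and draws a replacement proportionally to $x$.

Since $|S|=\|x\|_1$, we have

$$D:=\sum_{i\in S}(1-x_i)=\sum_{j\notin S}x_j,\qquad\text{and}\qquad \sum_{j\notin S-i}x_j=D+x_i\ge1\quad\text{for } i\in S. \tag{1}$$

If $D=0$, then $x=\mathbf 1_S$ and $J=I$, so the swap does nothing. If $D>0$, then $x_I<1$ and $x_J>0$. Hence, for every seed,

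$$|A(x)|=k\qquad\text{and}\qquad\{i:x_i=1\}\subseteq A(x)\subseteq\{i:x_i>0\}. \tag{2}$$

## 3. One swap makes the marginals exact

**Lemma 1.** *Let $x\in H$ and $a\in[n]$. Then $\Pr[a\in A(x)]=x_a$. Moreover, $\pi_a:=\Pr[a\in S(x)]$ satisfies*

$$\pi_a(1-\pi_a)\le\tfrac43\,x_a(1-x_a). \tag{3}$$

*Proof.* If $x$ is integral, then $S(x)$ and $A(x)$ both equal its support, and the claims hold. Otherwise $D>0$ for every $k$-set $S$. Given $S$, the swap replaces $i\in S$ by $j\notin S$ with probability

$$\frac{1-x_i}{D}\cdot x_i\cdot\frac{x_j}{D+x_i}\;=\;\frac{(1-x_i)x_j}{D}\;-\;\frac{(1-x_i)x_j}{D+x_i}. \tag{4}$$

To find the expected change of $\mathbf 1_S$, multiply (4) by $\mathbf 1_j-\mathbf 1_i$ and sum over $i\in S$ and $j\notin S$. By (1), the first term on the right contributes

$$\sum_{j\notin S}x_j\mathbf 1_j-\sum_{i\in S}(1-x_i)\mathbf 1_i=x-\mathbf 1_S .$$

For the second term, put $C=S-i$. Then $(1-x_i)\Pr[B=S]=x_i\Pr[B=C]$ and $D+x_i=\sum_{l\notin C}x_l$. So its contribution, averaged over $S\sim\mu_x$, is

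$$-\frac1{\Pr[|B|=k]}\sum_{|C|=k-1}\frac{\Pr[B=C]}{\sum_{l\notin C}x_l}\;\sum_{i,j\notin C}x_ix_j(\mathbf 1_j-\mathbf 1_i).$$

The inner sum vanishes on exchanging $i$ and $j$. Therefore

$$\mathbb E\,\mathbf 1_{A(x)}=\mathbb E\big[\mathbf 1_S+(x-\mathbf 1_S)\big]=x .$$

To prove (3), sum (4) over $j\notin S$. This shows that a given $a\in S$ is lost in the swap with probability $x_a(1-x_a)/(D+x_a)\le\frac14$. Thus $x_a\ge\frac34\pi_a$. The complement of $S(x)$ has law $\mu_{\mathbf 1-x}$, where $\mathbf 1-x\in H_{n,n-k}$, so the same bound gives $1-x_a\ge\frac34(1-\pi_a)$. Finally, at least one of $\pi_a\le x_a$ and $1-\pi_a\le1-x_a$ holds. Multiplying it by the bound on the other factor gives (3). ∎

## 4. The scan is stable

For $x\in H^\circ$, the probability $q_i(R,r)=q_i^x(R,r)$ is defined for all $0\le r\le|R|$. It is a smooth function of $(x_a)_{a\in R}\in(0,1)^R$.

**Lemma 2.** *Let $x\in H^\circ$.*

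*(a) $q_i(R,r)\le q_i(R,r+1)$ for $i\in R$ and $0\le r<|R|$.*

*(b) In every state $(R,r)$ and for every $a\in R$,*

$$\sum_{i\in R}\left|\frac{\partial q_i}{\partial x_a}\right|=2\,\frac{q_a(1-q_a)}{x_a(1-x_a)}.$$

*Proof.* Let $w_l=x_l/(1-x_l)$, and let $e_r$ be the $r$-th elementary symmetric polynomial in $(w_l)_{l\in R-i}$, with $e_{-1}=0$. Then

$$q_i(R,r)=\frac{w_ie_{r-1}}{w_ie_{r-1}+e_r}. \tag{5}$$

So (a) is equivalent to the classical inequality $e_{r-1}e_{r+1}\le e_r^2$. This holds coefficient by coefficient. A monomial with $r-s$ squared variables and $2s$ unsquared variables occurs $\binom{2s}{s-1}$ times on the left and $\binom{2s}{s}$ times on the right.

In (b), both sides vanish if $r\in\{0,|R|\}$. Otherwise, vary $x_a$ alone. By (5), $q_a/(1-q_a)$ is a constant multiple of $x_a/(1-x_a)$. Logarithmic differentiation gives

$$\frac{\partial q_a}{\partial x_a}=\frac{q_a(1-q_a)}{x_a(1-x_a)}.$$

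For $i\ne a$, conditioning on whether $a\in B$ gives

$$q_i=q_a\cdot q_i(R-a,r-1)+(1-q_a)\cdot q_i(R-a,r).$$

Only $q_a$ depends on $x_a$ on the right, so $\partial q_i/\partial x_a\le0$ by (a). Since $\sum_{i\in R}q_i=r$ is constant, these derivatives sum to $-\partial q_a/\partial x_a$. ∎

**Lemma 3.** *For all $x,y\in H$,*

$$d(x,y):=\mathbb E|S(x)\oplus S(y)|\le\tfrac{16}3\|x-y\|_1 .$$

*Proof.* First let $x$ and $y=x+\delta$ lie on a fixed closed segment $L\subset H^\circ$. The constants in $O(\cdot)$ below depend only on $n$ and $L$.

*Step 1: changing one decision costs at most two elements.* Let $S_t$ be the result of scanning with $q^x$ in the first $t$ steps and with $q^y$ afterwards. Thus $S_0=S(y)$ and $S_n=S(x)$. Let $(R_t,r_t)$ be the state of the $x$-scan just before step $t$.

The runs producing $S_{t-1}$ and $S_t$ both reach this state, and both use $q^y$ after step $t$. If they agree at step $t$, then $S_{t-1}=S_t$. If they disagree, their quotas then differ by one. By Lemma 2(a), at their next disagreement it is the run with the larger quota that accepts, and from then on the runs coincide. So $|S_{t-1}\oplus S_t|\le2$.

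A disagreement at step $t$ requires $U_t$ to fall between the two acceptance probabilities. By the triangle inequality,

$$d(x,y)\le2\sum_{t=1}^n\mathbb E\left|q^y_{\sigma_t}(R_t,r_t)-q^x_{\sigma_t}(R_t,r_t)\right|. \tag{6}$$

*Step 2: averaging over the order.* By Taylor's theorem and Lemma 2(b), in every state $(R,r)$,

$$\sum_{i\in R}|q_i^y-q_i^x|\le2\sum_{a\in R}\frac{q^x_a(1-q^x_a)}{x_a(1-x_a)}\,|\delta_a|+O(\|\delta\|_1^2). \tag{7}$$

Let $Q_a$ be the random acceptance probability that the $x$-scan uses when it reaches $a$, so that $Q_{\sigma_t}=q^x_{\sigma_t}(R_t,r_t)$. Given $(R_t,r_t)$, the element $\sigma_t$ is uniform in $R_t$. Dividing (7) by $|R|$ therefore turns both sums into expectations over $\sigma_t$:

$$\mathbb E\left|q^y_{\sigma_t}(R_t,r_t)-q^x_{\sigma_t}(R_t,r_t)\right|\le2\,\mathbb E\left[\frac{Q_{\sigma_t}(1-Q_{\sigma_t})}{x_{\sigma_t}(1-x_{\sigma_t})}\,|\delta_{\sigma_t}|\right]+O(\|\delta\|_1^2).$$

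We have $\mathbb EQ_a=\Pr[a\in S(x)]=\pi_a$. So Jensen's inequality and (3) give

$$\mathbb E[Q_a(1-Q_a)]\le\pi_a(1-\pi_a)\le\tfrac43x_a(1-x_a).$$

Each $a$ equals $\sigma_t$ for exactly one $t$. Hence (6) yields

$$d(x,y)\le4\sum_{a=1}^n\frac{\mathbb E[Q_a(1-Q_a)]}{x_a(1-x_a)}\,|\delta_a|+O(\|\delta\|_1^2)\le\tfrac{16}3\|\delta\|_1+O(\|\delta\|_1^2). \tag{8}$$

*Step 3: passing to the limit.* Given $x,y\in H^\circ$, cut the segment between them into $N$ equal pieces and apply (8) to each. The triangle inequality gives $d(x,y)\le\frac{16}3\|x-y\|_1+O(1/N)$. Letting $N\to\infty$ proves the lemma on $H^\circ$.

Now let $x\in H$, and let $x'\in H^\circ$ tend to $x$. The $x$-scan can reach only finitely many states. In each of them the conditioning event has positive probability under $x$, so $q^{x'}_i\to q^x_i$. Hence the probability that the two scans ever disagree tends to zero, and $d(x,x')\to0$. Since $H^\circ$ is dense in $H$, the triangle inequality extends the bound to all of $H$. ∎

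## 5. The swap is stable

We use the standard bound for exponential clocks. Let $p,p'$ be nonnegative vectors on the same index set. Let $K$ minimize $\xi_i/p_i$, and let $K'$ minimize $\xi_i/p'_i$. Then

$$\max(\|p\|_1,\|p'\|_1)\cdot\Pr[K\ne K']\le\|p-p'\|_1. \tag{9}$$

To see this, put $m_i=\min(p_i,p'_i)$, $M_i=\max(p_i,p_i')$ and $M=\sum_iM_i$. We may assume $M>0$. If $\xi_i/m_i<\xi_j/M_j$ for all $j\ne i$, then $K=K'=i$. For $m_i>0$, this event has probability $m_i/(m_i+\sum_{j\ne i}M_j)\ge m_i/M$. Thus $M\Pr[K\ne K']\le M-\sum_im_i=\|p-p'\|_1$, which implies (9).

**Lemma 4.** *For every $k$-set $S$ and all $x,y\in H$,*

$$\mathbb E|T_x(S)\oplus T_y(S)|\le8\|x-y\|_1 .$$

*Proof.* Put $\varepsilon=\|x-y\|_1$, and use primes for the swap with input $y$. Condition on $\xi$, which determines $I$ and $I'$.

Suppose $I=I'$. Both outputs are $k$-sets containing $S-I$, so they differ in at most two elements. They can differ only if $W$ falls between $x_I$ and $y_I$, or if $J\ne J'$. The first event has probability at most $\varepsilon$. So does the second, by (9) applied to the clocks $\eta$, since the total weight is $D+x_I\ge1$. This case contributes at most $4\varepsilon$.

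Suppose $I\ne I'$. The $x$-swap changes $S$ with probability $x_ID/(D+x_I)\le D$, and likewise the $y$-swap changes $S$ with probability at most $D'$. So the conditional expected distance is at most $2D+2D'\le4\max(D,D')$. By (9), $\max(D,D')\Pr[I\ne I']\le\varepsilon$. This case also contributes at most $4\varepsilon$. ∎

## 6. Proof of the Theorem

**The polytope $H_{n,k}$.** Property (P1) follows from (2), and (P2) is Lemma 1.

For (P3), condition on the seed of the scan, which is independent of the seed of the swap. If $S(x)=S(y)$, apply Lemma 4. Otherwise $|S(x)\oplus S(y)|\ge2$. Each swap changes at most two elements, so in this case

$$|A(x)\oplus A(y)|\le|S(x)\oplus S(y)|+4\le3\,|S(x)\oplus S(y)|.$$

Adding the two cases and using Lemma 3,

$$\mathbb E|A(x)\oplus A(y)|\le\left(8+3\cdot\tfrac{16}3\right)\|x-y\|_1=24\|x-y\|_1 .$$

**The polytope $\Delta_{n,k}$.** We may assume $k\le n$, since $\Delta_{n,k}=\Delta_{n,n}$ for $k>n$. Given $x\in\Delta_{n,k}$, put $s=\|x\|_1$. Append $k$ dummy coordinates, the $l$-th of which is the length of $[l-1,l]\cap[s,k]$. They sum to $k-s$, so the extended vector $\hat x$ lies in $H_{n+k,k}$. Output $A(\hat x)\cap[n]$.

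Property (P2) is inherited. Exactly $k-\lceil s\rceil$ dummy coordinates equal $1$, and exactly $\lfloor s\rfloor$ equal $0$. By (2), the $k$-set $A(\hat x)$ therefore always contains between $k-\lceil s\rceil$ and $k-\lfloor s\rfloor$ dummies, which gives (P1). Finally,

$$\|\hat x-\hat y\|_1=\|x-y\|_1+\big|\|x\|_1-\|y\|_1\big|\le2\|x-y\|_1,$$

so (P3) holds with $\alpha=48$.

**Running time.** Let $P_t(r)=\Pr\big[|B\cap\{\sigma_t,\dots,\sigma_n\}|=r\big]$. The recurrence

$$P_t(r)=x_{\sigma_t}P_{t+1}(r-1)+(1-x_{\sigma_t})P_{t+1}(r)$$

computes these numbers for all $t$ and all $r\le k$ in $O(nk)$ operations. The acceptance probability at step $t$ with quota $r$ is $x_{\sigma_t}P_{t+1}(r-1)/P_t(r)$. The swap takes $O(n)$ operations, and padding at most doubles $n$. ∎

**Remark.** In separate theorems, [7] also shows that its particular algorithm runs in nearly input-sparsity time, has fast parallel and dynamic implementations, and satisfies submodular dominance. We do not claim these additional properties for our algorithm.
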